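\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathcal C}
\newcommand{\NN}{\mathcal N}
\newcommand{\kb}{\overline{k}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

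\title[Non-connected groups over arbitrary fields]
{$G$-complete reducibility in non-connected groups over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a subgroup of a possibly non-connected reductive group $G$, both
defined over a field $k$. We construct a subgroup $\wt H$ of a connected
semisimple group $\wt G$ such that $H$ is $G$-completely reducible over $k$
exactly when $\wt H$ is $\wt G$-completely reducible over the separable
closure of $k$. We deduce that complete reducibility over $k$ passes to normal
subgroups and is invariant under separable algebraic field extensions, with no
hypothesis on $G$ or $k$. We also give a criterion for complete reducibility in
terms of centralizers, which contains those of Guralnick--Malle and
Bate--Herpel--Martin--R\"ohrle and holds over every field.
\end{abstract}

\maketitle

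\section{Introduction}
\label{sec:intro}

Let $G$ be a reductive algebraic group over a field $k$ of characteristic
$p\geq 0$, and let $H$ be a $k$-subgroup of $G$. For connected $G$, Serre
\cite{serre} calls $H$ \emph{$G$-completely reducible over $k$} ($G$-cr over
$k$) when each parabolic $k$-subgroup containing $H$ has a Levi $k$-subgroup
containing $H$. There is a corresponding notion for non-connected $G$
\cite[\S 6]{BMR}, which is recalled in Section~\ref{sec:prelims}.

For algebraically closed $k$, Bate, Herpel, Martin and R\"ohrle
\cite[Thm.~5.3]{BHMR} gave a recursive algorithm which turns the question of
whether $H$ is $G$-cr into several questions about connected groups. It
requires the computation of centralizers, and it rests on geometric invariant
theory over an algebraically closed field. We replace it by a single
construction, which needs no centralizers and works over any field. If $X$ is
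an adjoint simple group, then $\Aut(X)$ is a quotient of the normalizer of a
Levi subgroup in an adjoint simple group $\wt X$, whose rank exceeds that of
$X$ by at most two. Working over the separable closure $k_s$, we let $\wt G$ be
the product of the groups $\wt X$, where $X$ runs over the simple factors of the
adjoint group of $G^0$. We let $\wt H$ be the product of the preimages of the
groups of automorphisms which $H$ induces on these factors.

\begin{ThmA}[Theorem \ref{thm:reduction}]
The subgroup $H$ is $G$-cr over $k$ if and only if the subgroup $\wt H$ of the
connected group $\wt G$ is $\wt G$-cr over $k_s$.
\end{ThmA}

Over imperfect fields, the main tool in the connected case is the Centre
Theorem for convex subcomplexes of spherical buildings. For non-connected $G$,
the fixed point set of $H$ in the building of $G^0$ need not be a subcomplex,
so that theorem does not apply. See \cite[\S 1]{U2} and \cite[\S 1]{U3} for this
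obstacle, and \cite[\S 7]{edifices} for a conjectural extension of the Centre
Theorem to convex subsets. The fixed point set of $\wt H$ is a subcomplex, and
this leads to our second result.

\begin{ThmB}[Theorems \ref{thm:separable}, \ref{thm:clifford} and
\ref{thm:normalizer}]
Let $G$, $H$ and $k$ be as above.
\begin{itemize}
\item[(i)] If $k'/k$ is separable algebraic, then $H$ is $G$-cr over $k$ if and
only if it is $G$-cr over $k'$.
\item[(ii)] If $H$ is $G$-cr over $k$, then so is every normal $k$-subgroup of
$H$.
\item[(iii)] If $H$ is $G$-cr over $k$, then so are the Zariski closures of
$N_G(H)(k_s)$ and $C_G(H)(k_s)$.
\end{itemize}
\end{ThmB}

The other main result of \cite{BHMR} concerns the case where $k$ is
algebraically closed, $G^0$ is simple and $H$ \emph{acts by outer
automorphisms}, meaning that $H\to\Out(G^0)$ is injective. It states that $H$
is then $G$-cr precisely when $C_{G^0}(H)$ is reductive \cite[Cor.~4.5]{BHMR}.
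To generalize it, write $\CC(H)$ for the Zariski closure of $C_{G^0}(H)(k_s)$,
and $R_{us}$ for the $k$-split unipotent radical. For perfect $k$, the condition
$R_{us}(\CC(H))=1$ just says that $C_{G^0}(H)$ is reductive. Call an algebraic
group \emph{$p$-nilpotent} if it has a linearly reductive normal subgroup with
unipotent quotient.

\begin{ThmC}[Theorems \ref{thm:pnilpotent} and \ref{thm:simple}]
Let $N$ be a normal $k$-subgroup of $H$. Assume one of the following:
\begin{itemize}
\item[(a)] $H/N$ is $p$-nilpotent;
\item[(b)] $G^0$ is simple and $N$ is the kernel of $H\to\Out(G^0)$; if $p=3$ and
$H/N\cong S_3$, assume also that $N$ centralizes $G^0$.
\end{itemize}
Then $H$ is $G$-cr over $k$ if and only if $N$ is $G$-cr over $k$ and
$R_{us}(\CC(H))=1$.
\end{ThmC}

Take $N=1$ and $k$ algebraically closed. Then case (b) is
\cite[Cor.~4.5]{BHMR}. Case (a) extends a theorem of Guralnick and Malle
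(\cite[Thm.~2.3]{GM}, in the form \cite[Thm.~3.1]{BHMR}) from cyclic groups to
all $p$-nilpotent groups, and in particular to all nilpotent groups. No further
finite group can be allowed in (a), and the proviso in (b) cannot be dropped; see
Section~\ref{sec:ex}.

Several cases of Theorem B were known. Part (i) is proved for connected $G$ in
\cite{sepext}, in answer to a question of Serre, and under the hypothesis that
$C_G(H)$ is $k$-defined in \cite[Cor.~9.7]{cochar}. Descent from $k'$ to $k$ is
\cite[Thm.~5.11]{GIT}. Part (ii) is \cite[Thm.~3.10]{BMR} for algebraically closed
$k$, and is proved in \cite[\S 5]{ss} when $k$ is perfect or $G$ is connected.
Part (iii) is \cite[Cors.~3.16, 3.17]{BMR} for algebraically closed $k$. In
general, both of its assertions were posed as open problems by Uchiyama
\cite[Open Problem~1.4 and \S 6]{U2}, and they appear to be new even for
connected $G$. He proved the one about centralizers when $G$ is connected and
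$\CC(H)$ is pseudo-reductive \cite[Thm.~1.5]{U2}. He also asked about the full
groups $N_G(H)$ and $C_G(H)$, which need not be $k$-defined; we do not address
those questions.

\section{Preliminaries}
\label{sec:prelims}

\subsection{Notation}
We fix closures $k\subseteq k_s\subseteq\kb$. All $k$-groups are smooth and
affine and are identified with their groups of $\kb$-points, and $k$-subgroups
are closed and smooth. Reductive groups may be non-connected. A simple group is
a connected, absolutely almost simple one. The letter $G$ always stands for a
reductive $k$-group, and $H$ for a $k$-subgroup of $G$. A subgroup is
\emph{$H$-stable} if $H$ normalizes it.

Let $K$ be a $k$-group. When $k=k_s$ we use the following facts without comment
\cite{borel}, \cite{CGP}: $K(k)$ is dense in $K$, the closure of a subgroup of
$K(k)$ is a $k$-subgroup, all $k$-tori are split, and the maximal $k$-tori of $K$
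are conjugate under $K^0(k)$. For any $k$, the groups
\[
\CC(H)=\overline{C_{G^0}(H)(k_s)},\qquad \NN(H)=\overline{N_G(H)(k_s)}
\]
are Galois-stable $k_s$-subgroups of $G$, and hence $k$-subgroups.

Let $Y_k(K)$ be the set of $k$-defined cocharacters of $K$. For
$\lambda\in Y_k(K)$, let $P_\lambda(K)$ consist of the $g\in K$ for which
$\lim_{a\to0}\lambda(a)g\lambda(a)^{-1}$ exists. Let $L_\lambda(K)$ and
$U_\lambda(K)$ consist of those $g$ for which the limit is $g$ and $1$,
respectively. These are $k$-subgroups, and
$P_\lambda(K)=L_\lambda(K)\ltimes U_\lambda(K)$. The group $U_\lambda(K)$ is
connected, unipotent and $k$-split, and its Lie algebra is the sum of the
positive weight spaces of $\lambda$ in $\Lie K$ \cite[\S 2.1]{CGP}. We omit $K$
from the notation when $K=G$.

A connected unipotent $k$-group $W$ has a largest $k$-split subgroup. This
subgroup is non-trivial if and only if there is a non-constant $k$-morphism of
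varieties $\mathbb A^1\to W$. The largest $k$-split connected unipotent normal
$k$-subgroup of $K$ is denoted $R_{us}(K)$. Its formation commutes with separable
extensions, and it equals $R_u(K)$ if $k$ is perfect. For all this see
\cite[\S\S B.2, B.3]{CGP}.

A \emph{semilinear automorphism} of $K$ is an automorphism of the scheme $K$
which lies over an automorphism of $k$ and respects the group law. Semilinear
automorphisms of $G$ permute the parabolic $k$-subgroups of $G^0$ and their Levi
$k$-subgroups, and they act on the spherical building of $G^0$ over $k$.

\subsection{\texorpdfstring{$G$}{G}-complete reducibility}
For a cocharacter $\lambda$ of $G$ over $\kb$, one calls $P_\lambda$ an
\emph{R-parabolic subgroup} of $G$ and $L_\lambda$ an \emph{R-Levi subgroup} of
$P_\lambda$.

\begin{defn}
The subgroup $H$ is \emph{$G$-cr over $k$} if every R-parabolic $k$-subgroup
containing $H$ has an R-Levi $k$-subgroup containing $H$. We call a parabolic
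$k$-subgroup of $G^0$ \emph{destabilizing for $H$} if it is $H$-stable but has no
$H$-stable Levi $k$-subgroup.
\end{defn}

\begin{lem}\label{lem:dictionary}
\leavevmode
\begin{itemize}
\item[(i)] $H$ is $G$-cr over $k$ if and only if no parabolic $k$-subgroup of
$G^0$ is destabilizing for $H$.
\item[(ii)] Let $k=k_s$, let $H$ be $G$-cr over $k$, and let $P$ be an $H$-stable
parabolic $k$-subgroup of $G^0$. Then $N_G(P)=P_\mu$ for some
$\mu\in Y_k(\CC(H))$. The group $V=U_\mu(\CC(H))$ satisfies
$V(k)=C_{R_u(P)}(H)(k)$, and $V(k)$ acts simply transitively on the set of
$H$-stable Levi $k$-subgroups of $P$.
\end{itemize}
\end{lem}

\begin{proof}
We use three facts from \cite[\S\S 2, 3]{ss}. The normalizer in $G$ of a
parabolic $k$-subgroup of $G^0$ is an R-parabolic $k$-subgroup. The R-Levi
$k$-subgroups of an R-parabolic $k$-subgroup $Q$ are the groups $N_Q(M)$, where
$M$ is a Levi $k$-subgroup of $Q^0$. If $k=k_s$, then each such pair $(Q,N_Q(M))$
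has the form $(P_\mu,L_\mu)$ with $\mu\in Y_k(G)$.

These facts give (i) and the existence of $\mu$ in (ii). The remaining
assertions hold because $V=\CC(H)\cap R_u(P)$ and $R_u(P)(k)$ acts simply
transitively on the set of Levi $k$-subgroups of $P$.
\end{proof}

By (i), a $k$-subgroup of $G^0$ is $G$-cr over $k$ if and only if it is $G^0$-cr
over $k$.

\subsection{Criteria for \texorpdfstring{$G$}{G}-complete reducibility}
\label{subsec:criteria}
In this subsection $k=k_s$. We quote two results. The first follows from
\cite[Thms.~5.4(ii), 9.3]{cochar}; see \cite[\S 3]{ss}.

\begin{thm}\label{thm:levi}
Let $S$ be a $k$-torus of $G$ centralizing $H$. Then $H$ is $G$-cr over $k$ if and
only if it is $C_G(S)$-cr over $k$.
\end{thm}

The second is the Centre Theorem of M\"uhlherr--Tits, Leeb--Ramos-Cuevas and
Ramos-Cuevas \cite{MT}, \cite{LRC}, \cite{RC}, applied to a fixed point
subcomplex; see \cite[\S 2]{sepext} or \cite[\S 5]{ss}.

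\begin{thm}\label{thm:TCC}
Suppose that $G$ is connected and $H$ is not $G$-cr over $k$. Let $\Sigma$ be the
set of parabolic $k$-subgroups containing $H$. Then some $P\neq G$ in $\Sigma$ is
fixed by every automorphism of the building of $G$ over $k$ which stabilizes
$\Sigma$.
\end{thm}

We need the following refinement. The argument is taken from \cite[\S 5]{ss}.

\begin{cor}\label{cor:TCC}
Suppose that $G$ is connected and $H$ is not $G$-cr over $k$. Let $\Lambda$ be a
group of semilinear automorphisms of $G$ stabilizing $H$. Then some
$\Lambda$-stable parabolic $k$-subgroup of $G$ is destabilizing for $H$.
\end{cor}

\begin{proof}
Choose $P$ minimal among the $\Lambda$-stable parabolic $k$-subgroups containing
$H$. Then $\Lambda$ acts semilinearly on $P/R_u(P)$ and stabilizes the image of
$H$. By minimality and Theorem~\ref{thm:TCC}, this image is $P/R_u(P)$-cr over $k$.
An $H$-stable Levi $k$-subgroup $M$ of $P$ would contain $H$, since $N_P(M)=M$.
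Then $H$ would be $M$-cr over $k$, and so $G$-cr over $k$ by
Theorem~\ref{thm:levi}.
\end{proof}

Write the adjoint group of $G^0$ as a product $X_1\times\cdots\times X_n$ of
simple groups. The group $H$ permutes the factors. Let $H_i$ be the image in
$\Aut(X_i)$ of the stabilizer of $X_i$ in $H$. This is a $k$-subgroup of the
reductive $k$-group $\Aut(X_i)$, whose identity component is $X_i$. The next lemma
adapts the reduction to simple factors in \cite[\S 2.3]{BHMR}.

\begin{lem}\label{lem:factors}
\leavevmode
\begin{itemize}
\item[(i)] Let $\Lambda$ be a group of semilinear automorphisms of $G$ which
stabilizes $H$ and contains the conjugations by elements of $H(k)$. Let
$\Lambda_i$ be the stabilizer of $X_i$ in $\Lambda$. If some $X_i$ has a
$\Lambda_i$-stable destabilizing parabolic subgroup for $H_i$, then $G^0$ has a
$\Lambda$-stable destabilizing parabolic subgroup for $H$.
\item[(ii)] $H$ is $G$-cr over $k$ if and only if each $H_i$ is $\Aut(X_i)$-cr
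over $k$.
\end{itemize}
\end{lem}

\begin{proof}
Parabolic $k$-subgroups of $G^0$, and their Levi $k$-subgroups, correspond
bijectively and equivariantly to those of the adjoint group
\cite[\S 22]{borel}. There they are products of such subgroups of the $X_j$.

(i). Let $P_i\subseteq X_i$ be the given subgroup. If $X_j=\phi(X_i)$ with
$\phi\in\Lambda$, put $P_j=\phi(P_i)$; this is independent of $\phi$. For all other
$j$ put $P_j=X_j$. Then $\prod_jP_j$ is $\Lambda$-stable, and in particular
$H$-stable. If it had an $H$-stable Levi $k$-subgroup, the $i$th factor of that
subgroup would be an $H_i$-stable Levi $k$-subgroup of $P_i$.

(ii). The forward implication follows from (i), with $\Lambda$ the image of
$H(k)$. For the converse, let $\prod_jP_j$ be an $H$-stable parabolic
$k$-subgroup. For one index $i$ in each $H$-orbit, choose an $H_i$-stable Levi
$k$-subgroup $M_i$ of $P_i$. Put $M_j=h(M_i)$ whenever $h\in H(k)$ and
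$h(X_i)=X_j$. Then $\prod_jM_j$ is a well-defined $H$-stable Levi $k$-subgroup.
\end{proof}

\section{Graph automorphisms and Levi subgroups}
\label{sec:graph}

In this section $k=k_s$. Let $X$ be an adjoint simple $k$-group. If $\Out(X)=1$,
put $\wt X=X$. Otherwise let $\wt X$ be the adjoint simple group given by the
following table.
\[
\begin{array}{c|cccc}
X & A_m\ (m\geq2) & D_4 & D_m\ (m\geq5) & E_6\\ \hline
\rule{0pt}{2.6ex}\wt X & C_{m+1} & E_6 & D_{m+1} & E_7
\end{array}
\]
Let $J$ be the set of simple roots of $\wt X$ forming the subdiagram of the type
of $X$, and let $L$ be the corresponding standard Levi subgroup. The simple roots
of $\wt X$ form a basis of its character lattice. So the scheme-theoretic centre
$Z=\bigcap_{\alpha\in J}\ker\alpha$ of $L$ is a torus. We identify $L/Z$ with $X$.

Let $E$ be the subgroup of $\wt X$ generated by $L$ and by representatives of the
Weyl group elements $w$ with $w(J)=J$. Then $E^0=L$, and conjugation gives a
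homomorphism
\[
\pi\colon E\longrightarrow\Aut(X).
\]
All these objects are defined over the prime field.

The actions of normalizers of Levi subgroups on their diagrams are known from
work of Howlett \cite{howlett}. We verify the cases we need.

\begin{lem}\label{lem:onto}
The map $\pi$ is smooth and surjective, and $\pi(E(k))=\Aut(X)(k)$.
\end{lem}

\begin{proof}
On identity components, $\pi$ is the smooth surjection $L\to L/Z$. As $k=k_s$, it
is enough to induce every symmetry of the diagram $J$ by an element of the Weyl
group of $\wt X$.

In types $C_{m+1}$ and $E_7$ the Weyl group contains $-1$. So it contains $-w_J$,
where $w_J$ is the longest element for $J$, and $-w_J$ induces the non-trivial
symmetry of $A_m$ or $E_6$.

For $m\geq4$, realize $D_{m+1}$ as $\{\pm e_i\pm e_j\mid 0\leq i<j\leq m\}$, with
$D_m$ the subsystem orthogonal to $e_0$. Changing the signs of $e_0$ and $e_m$ is an
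element of the Weyl group. It swaps $e_{m-1}-e_m$ with $e_{m-1}+e_m$ and fixes the
other simple roots of $D_m$.

Finally, the subdiagram $D_4$ of $E_6$ lies in two subdiagrams of type $D_5$. By
the previous paragraph these yield two different transpositions of the end nodes
of $D_4$, which generate $S_3$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $H$ be a $k$-subgroup of $\Aut(X)$, and let $\wt H$ be the $k$-subgroup
$\pi^{-1}(H)$ of $\wt X$.
\begin{itemize}
\item[(i)] The rule $r(Q)=(Q\cap L)/Z$ maps the set of parabolic $k$-subgroups of
$\wt X$ containing $\wt H$ onto the set of $H$-stable parabolic $k$-subgroups of
$X$.
\item[(ii)] Such a subgroup $Q$ is destabilizing for $\wt H$ if and only if $r(Q)$
is destabilizing for $H$.
\end{itemize}
In particular, $H$ is $\Aut(X)$-cr over $k$ if and only if $\wt H$ is $\wt X$-cr
over $k$.
\end{prop}

\begin{proof}
Let $Q\supseteq\wt H$ be a parabolic $k$-subgroup. Since $Z\subseteq\wt H$, there
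are maximal $k$-tori $T$ of $Q$ containing $Z$. Any such $T$ lies in
$C_{\wt X}(Z)=L$, and $Q=P_\lambda(\wt X)$ for some $\lambda\in Y_k(T)$. Then
\begin{equation}\label{eq:intersect}
Q\cap L=P_\lambda(L),\qquad L_\lambda(\wt X)\cap L=L_\lambda(L).
\end{equation}
Here $L_\lambda(\wt X)$ and $L_\lambda(L)$ are the unique Levi subgroups of $Q$ and
$Q\cap L$, respectively, that contain $T$.

(i). By \eqref{eq:intersect}, $r(Q)$ is a parabolic $k$-subgroup of $X$. It is
$H$-stable because $\wt H$ normalizes $Q$ and $L$.

Conversely, let $P\subseteq L$ be the preimage of an $H$-stable parabolic
$k$-subgroup of $X$. Choose a maximal $k$-torus $T$ of $P$, and let $\lambda$ be
the sum of the coroots of the roots of $T$ in $R_u(P)$. Then $P=P_\lambda(L)$. Put
$Q=P_\lambda(\wt X)$. Another choice of $T$ replaces $\lambda$ by a conjugate under
$P(k)\subseteq Q$, so $Q$ depends only on $P$. As $\wt H(k)$ normalizes $L$ and
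$P$, it normalizes $Q$. Hence $\wt H\subseteq Q$, and $r(Q)=P/Z$.

(ii). Suppose that $Q$ has an $\wt H$-stable Levi $k$-subgroup $\wt M$. Then
$Z\subseteq\wt H\subseteq N_Q(\wt M)=\wt M$, so we may choose $T$ inside $\wt M$.
By \eqref{eq:intersect}, $(\wt M\cap L)/Z$ is a Levi $k$-subgroup of $r(Q)$, and it
is $H$-stable.

Conversely, let $M\subseteq L$ be the preimage of an $H$-stable Levi $k$-subgroup
of $r(Q)$, and choose $T$ inside $M$. Then $M=L_\lambda(L)$. So $L_\lambda(\wt X)$
is the only Levi subgroup of $Q$ containing $M$. Since $Q$ and $M$ are
$\wt H$-stable, so is $L_\lambda(\wt X)$.

The last assertion follows from Lemma~\ref{lem:dictionary}(i).
\end{proof}

\section{The reduction to connected groups}
\label{sec:reduction}

We first remove the connectedness hypothesis from Corollary~\ref{cor:TCC}.

\begin{thm}\label{thm:centre}
Suppose that $k=k_s$ and $H$ is not $G$-cr over $k$. Then $G^0$ has a destabilizing
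parabolic subgroup for $H$ which is stable under every semilinear automorphism of
$G$ that stabilizes $H$. In particular, it is normalized by $\NN(H)$.
\end{thm}

\begin{proof}
Let $\Lambda$ be the group of all such automorphisms. By
Lemma~\ref{lem:factors}(ii), some $H_i$ is not $\Aut(X_i)$-cr over $k$. Use the
notation of Section~\ref{sec:graph} with $X=X_i$. By
Proposition~\ref{prop:transfer}, $\pi^{-1}(H_i)$ is not $\wt X$-cr over $k$.

The group $\Lambda_i$ acts semilinearly on $X$, hence on $\Aut(X)$, and it
stabilizes $H_i$. We lift this action to $\wt X$. Since $X$ is defined over the
prime field, its group of semilinear automorphisms is $\Aut(X)(k)\rtimes\Aut(k)$.
Likewise $E(k)\rtimes\Aut(k)$ acts semilinearly on $\wt X$, stabilizing $E$, $L$
and $Z$. By Lemma~\ref{lem:onto}, the induced homomorphism
\[
E(k)\rtimes\Aut(k)\longrightarrow\Aut(X)(k)\rtimes\Aut(k)
\]
is surjective. Let $\wt\Lambda$ be the preimage of the image of $\Lambda_i$. It
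stabilizes $\pi^{-1}(H_i)$.

Corollary~\ref{cor:TCC} gives a $\wt\Lambda$-stable parabolic $k$-subgroup $Q$ of
$\wt X$ which is destabilizing for $\pi^{-1}(H_i)$. Then $(Q\cap L)/Z$ is
$\Lambda_i$-stable, and it is destabilizing for $H_i$ by
Proposition~\ref{prop:transfer}(ii). Now apply Lemma~\ref{lem:factors}(i).
\end{proof}

\begin{thm}\label{thm:separable}
Let $k'/k$ be a separable algebraic extension. Then $H$ is $G$-cr over $k$ if and
only if it is $G$-cr over $k'$.
\end{thm}

\begin{proof}
It suffices to treat $k'=k_s$. If $H$ is not $G$-cr over $k_s$, then the parabolic
subgroup given by Theorem~\ref{thm:centre} is stable under $\Gal(k_s/k)$. So it is
defined over $k$, and it is destabilizing for $H$ over $k$.

The other implication is known \cite[Thm.~5.11]{GIT}; here is a short proof. Let
$H$ be $G$-cr over $k_s$, and let $P$ be an $H$-stable parabolic $k$-subgroup of
$G^0$. Let $S$ be a maximal $k$-torus of the $k$-group $K=\overline{C_P(H)(k_s)}$,
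and let $T\supseteq S$ be a maximal $k$-torus of $P$. By
Lemma~\ref{lem:dictionary}(ii), $P=P_\mu^0$ for some $\mu\in Y_{k_s}(K)$. After
conjugating by an element of $K(k_s)$, we may assume that $\mu\in Y_{k_s}(S)$. Then
$L_\mu^0$ is $H$-stable. It is defined over $k$, being the unique Levi subgroup of
$P$ containing $T$.
\end{proof}

\begin{thm}\label{thm:clifford}
If $H$ is $G$-cr over $k$, then so is every normal $k$-subgroup $N$ of $H$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:separable} we may assume that $k=k_s$. If $N$ is not $G$-cr over
$k$, then Theorem~\ref{thm:centre} gives an $H$-stable parabolic subgroup which is
destabilizing for $N$. It is then destabilizing for $H$ as well.
\end{proof}

For arbitrary $k$, form the groups $X_i$ and $H_i$ of \S\ref{subsec:criteria} over
$k_s$, and let $\pi_i$ be the map $\pi$ attached to $X_i$. Put
\[
\wt G=\wt X_1\times\cdots\times\wt X_n,\qquad
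\wt H=\pi_1^{-1}(H_1)\times\cdots\times\pi_n^{-1}(H_n).
\]
The group $\wt G$ is connected and semisimple, and it depends only on the root
system of $G^0$.

\begin{thm}\label{thm:reduction}
The subgroup $H$ is $G$-cr over $k$ if and only if $\wt H$ is $\wt G$-cr over
$k_s$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:separable} we may assume that $k=k_s$. Apply
Lemma~\ref{lem:factors}(ii) to both $H$ and $\wt H$, and compare the factors by
Proposition~\ref{prop:transfer}.
\end{proof}

Note that for $k=k_s$ this proof does not use the Centre Theorem.

\section{Centralizers}
\label{sec:centralizers}

Over an imperfect field, $\CC(H)$ can fail to be pseudo-reductive even when $H$ is
$G$-cr over $k$ \cite[\S 1]{U2}. The following symmetry takes the place of
reductivity.

\begin{lem}\label{lem:symmetry}
Suppose that $k=k_s$ and $H$ is $G$-cr over $k$. Put $C=\CC(H)$ and let
$\mu\in Y_k(C)$. If $U_\mu(C)\neq1$, then $U_{-\mu}(C)\neq1$.
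\end{lem}

\begin{proof}
Let $S$ be a maximal $k$-torus of $C$ containing the image of $\mu$. There is a
weight $\chi$ of $S$ on $\Lie C$ with $\langle\chi,\mu\rangle>0$. Let $S_0$ be the
largest subtorus of $\ker\chi$. By Theorem~\ref{thm:levi}, $H$ is $C_G(S_0)$-cr
over $k$. Replacing $G$ by $C_G(S_0)$ replaces $C$ by the smooth group $C_C(S_0)$,
whose Lie algebra still has the weight $\chi$. So we may assume that $S_0$ is
central in $G$.

Now $S/S_0$ has rank one, so for $\nu\in Y_k(S)$ the group $P_\nu$ is $P_\mu$,
$P_{-\mu}$ or $G$. By Lemma~\ref{lem:dictionary}(ii) and the conjugacy of maximal
$k$-tori in $C$, every proper $H$-stable parabolic $k$-subgroup of $G^0$ is
conjugate to $P_\mu^0$ or $P_{-\mu}^0$. Let $\ell$ be the number of roots of
$L_\mu^0$. We obtain the following.
\begin{itemize}
\item[$(*)$] Let $T$ be a maximal $k$-torus of $G$, and let $\nu\in Y_k(T)$ satisfy
$H\subseteq P_\nu$. Then either exactly $\ell$ roots of $(G^0,T)$ vanish on $\nu$,
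or all of them do.
\end{itemize}

Pick $1\neq u\in U_\mu(C)(k)$, and put $Q=P_{-\mu}$ and $Q'=uQu^{-1}$. Both groups
contain $H$. Since $u\notin Q^0$, the parabolic subgroups $Q^0$ and $Q'^0$ are
proper and distinct. We claim that they are opposite.

They contain a common maximal $k$-torus $T$ \cite[Prop.~20.7]{borel}. Write
$Q=P_\nu$ and $Q'=P_{\nu'}$ with $\nu,\nu'\in Y_k(T)$. For rational $t\in[0,1]$,
let $\nu_t\in Y_k(T)$ be a positive multiple of $(1-t)\nu+t\nu'$. The weights of $T$
in a faithful representation of $G$ show that
$P_\nu\cap P_{\nu'}\subseteq P_{\nu_t}$. So $(*)$ applies to each $\nu_t$.

As $Q^0\not\subseteq Q'^0$, some root $\alpha$ satisfies
$\langle\alpha,\nu\rangle\geq0>\langle\alpha,\nu'\rangle$. Let $\Phi_0$ be the set
of roots vanishing on both $\nu$ and $\nu'$, so that $\alpha\notin\Phi_0$. For all
but finitely many $t$, the roots vanishing on $\nu_t$ are exactly those in
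$\Phi_0$. Hence $|\Phi_0|=\ell$. On the other hand, $\alpha$ vanishes on
$\nu_{t_0}$ for some rational $t_0\in[0,1)$. More than $\ell$ roots then vanish on
$\nu_{t_0}$, so all of them do. We have $t_0\neq0$ because $Q^0\neq G^0$. Thus the
values of the roots on $\nu'$ are a fixed negative multiple of their values on
$\nu$. This proves the claim.

So $P_\mu^0$ and $Q'^0$ are both opposite to $Q^0$, and there is a unique
$v\in U_{-\mu}(k)$ with $vP_\mu^0v^{-1}=Q'^0$. All three parabolic subgroups are
$H$-stable, so $v$ centralizes $H(k)$ by uniqueness. Finally, $Q'^0$ is opposite to
$uP_\mu^0u^{-1}=P_\mu^0$, and is therefore different from it. Hence
$1\neq v\in U_{-\mu}(C)$.
\end{proof}

\begin{thm}\label{thm:normalizer}
Suppose that $H$ is $G$-cr over $k$. Then $\NN(H)$, $\overline{C_G(H)(k_s)}$ and
$\CC(H)$ are $G$-cr over $k$, and $R_{us}(H)=R_{us}(\CC(H))=1$.
\end{thm}

\begin{proof}
We may assume that $k=k_s$. Put $C=\CC(H)$. Let $P$ be an $\NN(H)$-stable parabolic
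$k$-subgroup of $G^0$, and take $\mu\in Y_k(C)$ as in
Lemma~\ref{lem:dictionary}(ii). Since $C\subseteq\NN(H)\subseteq P_\mu$, we have
$U_{-\mu}(C)=1$. So $U_\mu(C)=1$ by Lemma~\ref{lem:symmetry}. Thus $P$ has exactly
one $H$-stable Levi $k$-subgroup, and $N_G(H)(k)$ must normalize it. Hence $\NN(H)$
is $G$-cr over $k$. By Theorem~\ref{thm:clifford}, so are its normal subgroups
$\overline{C_G(H)(k)}$ and $C$.

The group $R_{us}(H)$ is also $G$-cr over $k$, by Theorem~\ref{thm:clifford}. Being
split unipotent, it lies in a Borel $k$-subgroup of $G^0$
\cite[Prop.~15.2]{borel}. So it lies in a torus and is trivial. The same argument
applies with $C$ in place of $H$.
\end{proof}

We turn to the converse. For algebraically closed $k$, the next lemma is contained
in \cite[Cor.~3.7]{BMR2}.

\begin{lem}\label{lem:linred}
Let $N$ be a normal $k$-subgroup of $H$ such that $H/N$ is linearly reductive. If
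$N$ is $G$-cr over $k$, then so is $H$.
\end{lem}

\begin{proof}
We may assume that $k=k_s$. Let $P$ be an $H$-stable parabolic $k$-subgroup of
$G^0$. Apply Lemma~\ref{lem:dictionary}(ii) to $N$, obtaining $\mu$ and
$V=U_\mu(\CC(N))$. Then $H\subseteq P_\mu$, and $H/N$ acts on $V$ by conjugation.

The orbit map $U_\mu\to P_\mu/L_\mu$ at the base point $y_0$ is a $k$-isomorphism.
Let $Y=Vy_0$. As $N\subseteq L_\mu$, the set $Y(k)$ consists of all $N$-fixed
$k$-points of $P_\mu/L_\mu$. So $Y$ is $H$-stable and $H/N$ acts on it. Writing
$hy_0=c(h)^{-1}y_0$ defines a morphism $c\colon H/N\to V$, which is a $1$-cocycle.
Over $\kb$, every such cocycle of a linearly reductive group with values in a
connected unipotent group is a coboundary \cite[\S 6]{rich}. Hence the fixed point
scheme $Y^{H/N}$ is non-empty. It is smooth, because $Y$ is smooth and $H/N$ is
linearly reductive \cite[Prop.~A.8.10]{CGP}. So it has a $k$-point $vy_0$, and
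$vL_\mu^0v^{-1}$ is an $H$-stable Levi $k$-subgroup of $P$.
\end{proof}

\begin{lem}\label{lem:line}
Let $k=k_s$, and let $P$ be a $\CC(H)$-stable parabolic $k$-subgroup of $G^0$.
Suppose that there is a non-constant $k$-morphism $f\colon\mathbb A^m\to R_u(P)$
whose image centralizes $H$. Then $R_{us}(\CC(H))\neq1$.
\end{lem}

\begin{proof}
The closure $W$ of $\CC(H)(k)\cap R_u(P)(k)$ is a unipotent normal $k$-subgroup of
$\CC(H)$, and it contains the image of $f$. Restricting $f$ to a suitable line and
translating, we get a non-constant $k$-morphism $\mathbb A^1\to W^0$. So the
largest $k$-split subgroup of $W^0$ is non-trivial. It is normalized by $\CC(H)(k)$,
and hence by $\CC(H)$.
\end{proof}

Recall that a $k$-group is \emph{$p$-nilpotent} if, over $\kb$, it has a linearly
reductive normal subgroup with unipotent quotient. For a finite group and $p>0$
this means, as usual, that there is a normal $p$-complement. A nilpotent algebraic
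group over $\kb$ is the direct product of its subgroups of semisimple and of
unipotent elements \cite[Ch.~7]{wehrfritz}, so it is $p$-nilpotent.

The idea of finding fixed points in the unipotent radical of a canonical parabolic
subgroup, used in the next proof, comes from the proof of \cite[Thm.~3.3]{BHMR}.

\begin{thm}\label{thm:pnilpotent}
Let $N$ be a normal $k$-subgroup of $H$ such that $H/N$ is $p$-nilpotent. The
following are equivalent:
\begin{itemize}
\item[(i)] $H$ is $G$-cr over $k$;
\item[(ii)] $N$ is $G$-cr over $k$ and $\CC(H)$ is $G^0$-cr over $k$;
\item[(iii)] $N$ is $G$-cr over $k$ and $R_{us}(\CC(H))=1$.
\end{itemize}
\end{thm}

\begin{proof}
We may assume that $k=k_s$. The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)
follow from Theorems~\ref{thm:clifford} and \ref{thm:normalizer}, and need no
hypothesis on $H/N$.

Assume (iii). Let $O$ be a linearly reductive normal subgroup of $H/N$ with
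unipotent quotient. It is defined over $k$. Indeed, if $p=0$ then $k=\kb$. If $p>0$
then $O$ consists of semisimple elements, and is the image of the $k$-morphism
$x\mapsto x^{p^e}$ of $H/N$ for large $e$. By Lemma~\ref{lem:linred} we may replace
$N$ by the preimage of $O$, and so assume that $H/N$ is unipotent.

Suppose that $H$ is not $G$-cr over $k$, and let $P$ be given by
Theorem~\ref{thm:centre}. Apply Lemma~\ref{lem:dictionary}(ii) to $N$ and $P$,
obtaining a split unipotent group $V\subseteq R_u(P)$ on which $H/N$ acts. If $V$
were trivial, $P$ would have a unique $N$-stable Levi $k$-subgroup, and this would
be $H$-stable. So $V\neq1$, and there is a non-constant $k$-morphism
$f_0\colon\mathbb A^1\to V$ with $f_0(0)=1$.

Suppose that $f_j$ is a morphism of this kind whose image does not centralize $H$.
Then for some $h\in H(k)$ the commutator $f_{j+1}(x)=[h,f_j(x)]$ is again a morphism
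of this kind. The group $V\rtimes H/N$ is unipotent, hence nilpotent, so this
process must stop. Thus the image of some $f_j$ centralizes $H$. By
Lemma~\ref{lem:line}, this contradicts (iii).
\end{proof}

\section{Outer automorphisms of simple groups}
\label{sec:simple}

If $G^0$ is simple, then $\Out(G^0)$ embeds in $S_3$. Its subgroups are therefore
$p$-nilpotent, except for $S_3$ itself when $p=3$. For algebraically closed $k$,
this case is handled in \cite[\S 4]{BHMR} through the classification of triality
automorphisms. The argument below needs no such classification.

\begin{prop}\label{prop:D4}
Let $p=3$ and $k=k_s$, and let $G^0$ be simple of type $D_4$. Suppose that the image
$\Gamma$ of $H$ in $\Aut(G^0)$ is isomorphic to $S_3$ and injects into $\Out(G^0)$.
If $H$ is not $G$-cr over $k$, then $R_{us}(\CC(H))\neq1$.
\end{prop}

\begin{proof}
Write $\Gamma=\langle h,s\rangle$ with $h$ of order $3$ and $s$ of order $2$. Both
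are defined over $k$. Denote the simple roots by $\alpha,\beta,\gamma,\delta$, with
$\delta$ the central node, and let $\theta=\alpha+\beta+\gamma+2\delta$.

\emph{Choice of a parabolic subgroup.}
By Theorem~\ref{thm:centre}, some proper parabolic $k$-subgroup $P$ of $G^0$ is
stable under $\Gamma$ and $\CC(H)$. The set $I$ of simple roots of its Levi factor
is $\emptyset$, $\{\delta\}$ or $\{\alpha,\beta,\gamma\}$.

If $I=\{\delta\}$, then the Borel subgroups of $P$ form a projective line over $k$.
Suppose that $h$ acts non-trivially on this line. Being unipotent, it then has a
single fixed point. This point is a double root of a quadratic over $k$, so it is
$k$-rational as $p\neq2$. The corresponding Borel subgroup is stable under $\Gamma$
and $\CC(H)$, and we replace $P$ by it. If $I=\emptyset$, we replace $P$ by its
unique parabolic overgroup with $I=\{\alpha,\beta,\gamma\}$. So we may assume that
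one of the following holds:
\begin{itemize}
\item[(1)] $I=\{\alpha,\beta,\gamma\}$;
\item[(2)] $I=\{\delta\}$, and $h$ stabilizes every Borel subgroup of $P$.
\end{itemize}
Put $U=R_u(P)$. By Lemma~\ref{lem:line}, it suffices to find a non-constant
$k$-morphism from an affine space to $U$ whose values are fixed by $\Gamma$. The
terms of the lower central series of $U$ are products of root groups for any
maximal $k$-torus of $P$, so they are affine spaces over $k$.

\emph{The action on root vectors.}
For this computation we work over $\kb$. There is a $\Gamma$-stable Borel subgroup
$B$ of $P$. In case (2), take any fixed point of $s$ on the projective line. In case
(1), the Borel subgroups of $P$ form a product of three projective lines, which
$\Gamma$ permutes naturally. Take $(x,hx,h^2x)$, where $x$ is a fixed point of $s$
on the factor that $s$ preserves. Since $s$ is semisimple, it stabilizes a maximal
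torus $T$ of $B$ \cite[\S 7]{steinberg}.

Take roots with respect to $(B,T)$, labelled so that $s$ swaps $\beta$ and
$\gamma$. Choose root vectors $e_\rho\in\Lie G$ with $se_\beta=e_\gamma$. We have
$se_\alpha=ae_\alpha$ and $se_\delta=de_\delta$ with $a,d\in\{\pm1\}$. Taking
brackets and using $[e_\beta,e_\gamma]=0$, we find the following eigenvalues of $s$.
\begin{equation}\label{eq:signs}
\begin{array}{c|cccc}
\rho & \alpha+\delta & \beta+\gamma+\delta & \theta-\delta & \theta\\ \hline
\text{eigenvalue on } e_\rho & ad & d & ad & a
\end{array}
\end{equation}
Let $\tr=\sum_{g\in\Gamma}g$, acting on $\Lie G$. If
$\rho\in\{\alpha+\delta,\ \beta+\gamma+\delta\}$ and $se_\rho=e_\rho$, then
\begin{equation}\label{eq:trace}
\tr(e_\rho)=2(e_\rho+he_\rho+h^2e_\rho)\neq0.
\end{equation}
Indeed, $h$ stabilizes $B$. So modulo root spaces of greater height, the three
summands are non-zero vectors in three different root spaces of the height of
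$\rho$.

Suppose that a $\Gamma$-stable $k$-subgroup $A$ of $U$ carries a $\Gamma$-invariant
commutative group law $*$ over $k$ with identity $1$. Its \emph{norm map} sends
$x\in A$ to the $*$-product of the six elements $g(x)$, $g\in\Gamma$. This is a
$k$-morphism with $\Gamma$-fixed values. Its differential at $1$ is $\tr$, so it is
non-constant whenever $\tr$ is non-zero on $\Lie A$.

\emph{Case (1).}
Here $[U,U]$ is the root group $U_\theta$, which is central in $U$. The element $h$
acts on it by a scalar whose cube is $1$, hence trivially. If $a=1$, then $\Gamma$
fixes $[U,U]$ pointwise and we are done.

Suppose that $a=-1$. Then $d=1$ or $ad=1$, so $\tr$ is non-zero on $\Lie U$ by
\eqref{eq:signs} and \eqref{eq:trace}. Following Baer's construction for groups of
class two, put $x*y=xy[x,y]$, where $[x,y]=xyx^{-1}y^{-1}$. Commutators in $U$ are
central and bimultiplicative, so $*$ is a group law on $U$. It is commutative,
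because $[x,y]^3=1$ and $y*x=xy[x,y]^{-2}$. The norm map of $(U,*)$ is the required
morphism.

\emph{Case (2).}
Here $A=[U,U]$ is the product of the root groups of height at least $3$. It is
commutative, as $\theta$ has height $5$. If $d=1$, then \eqref{eq:trace} with
$\rho=\beta+\gamma+\delta$ shows that the norm map of $A$ is non-constant.

Suppose that $d=-1$, and consider $A'=[U,A]=U_{\theta-\delta}U_\theta$. Its two
factors are the centres of the unipotent radicals of the two Borel subgroups of $P$
containing $T$. So $h$ stabilizes both, and acts trivially on both as in case (1).
By \eqref{eq:signs}, $s$ has eigenvalues $a$ and $-a$ on $\Lie A'$, and one of these
is $1$. Hence the $k$-morphism $x\mapsto x\,s(x)$ of $A'$ has non-zero differential.
Its values are fixed by $\Gamma$, which completes the proof.
\end{proof}

\begin{thm}\label{thm:simple}
Suppose that $G^0$ is simple, and let $N$ be the kernel of $H\to\Out(G^0)$. If $p=3$
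and $H/N\cong S_3$, assume that $N$ centralizes $G^0$. Then conditions
\textup{(i)--(iii)} of Theorem~\ref{thm:pnilpotent} are equivalent. In particular,
if $H$ acts by outer automorphisms, then $H$ is $G$-cr over $k$ if and only if
$R_{us}(\CC(H))=1$.
\end{thm}

\begin{proof}
The group $N$ is open in $H$ and Galois-stable, so it is a $k$-subgroup. We may
assume that $k=k_s$. As noted above, (i)$\Rightarrow$(ii)$\Rightarrow$(iii) always
holds. The implication (iii)$\Rightarrow$(i) follows from
Proposition~\ref{prop:D4} if $p=3$ and $H/N\cong S_3$, and from
Theorem~\ref{thm:pnilpotent} otherwise.
\end{proof}

One may prefer a reduction which stays inside the simple factors of $G^0$, as the
algorithm of \cite{BHMR} does. This too can be done without recursion and over any
field. Let $G$ be arbitrary, and form $X_i$ and $H_i$ over $k_s$. If $p=3$ and
$H_i/(H_i\cap X_i)\cong S_3$, let $H_i^+$ be the subgroup of index two in $H_i$
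containing $H_i\cap X_i$. Otherwise let $H_i^+=H_i$.

\begin{cor}
The subgroup $H$ is $G$-cr over $k$ if and only if, for each $i$, the subgroups
$H_i\cap X_i$ and $\CC(H_i^+)$ of $X_i$ are $X_i$-cr over $k_s$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:separable} and Lemma~\ref{lem:factors}(ii), we have to decide
whether each $H_i$ is $\Aut(X_i)$-cr over $k_s$. By Theorem~\ref{thm:clifford} and
Lemma~\ref{lem:linred}, we may replace $H_i$ by $H_i^+$. Since
$H_i^+/(H_i\cap X_i)$ is $p$-nilpotent, Theorem~\ref{thm:pnilpotent} applies.
\end{proof}

\section{Examples}
\label{sec:ex}

The first two examples show that the hypotheses of Theorem C are needed. The other
two explain the form of Theorems C and A.

\begin{exmp}
Let $k=\kb$ and $p>0$, and let $F$ be any finite group which is not $p$-nilpotent.
We show that Theorem~\ref{thm:pnilpotent} fails for some $H\cong F$, with $N=1$.

There is a non-trivial simple $kF$-module $S$ with $\Ext^1_F(k,S)\neq0$. For
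otherwise all composition factors of the projective cover of $k$ would be trivial,
so $F$ would act on it through a $p$-group. The kernel would act trivially on a
non-zero projective module, so it would have order prime to $p$, and $F$ would be
$p$-nilpotent.

Let $\rho\colon F\to\GL(M)$ afford a non-split extension of $k$ by $S$. Since
$S\not\cong k$, every endomorphism of the module $M$ is scalar. Put
$G=\GL(M)\times F$ and $H=\{(\rho(x),x)\mid x\in F\}$. Then $C_{G^0}(H)$ is a torus.
But $H$ is not $G$-cr, as the stabilizer of $S$ in $\GL(M)$ is destabilizing for
$H$.
\end{exmp}

\begin{exmp}
Let $k=\kb$ and $p=3$, and let $G=\Aut(X)$ with $X$ adjoint of type $D_4$. Name the
roots as in Proposition~\ref{prop:D4}, and write
$X_\rho=\langle U_\rho,U_{-\rho}\rangle$. Let $\sigma$ and $\tau$ be graph
automorphisms of orders $3$ and $2$ preserving a pinning. They centralize
$X_\theta$; cf.\ \eqref{eq:signs}. Choose $1\neq u\in U_\theta$. As in the proof of
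\cite[Thm.~4.2]{BHMR}, put $h=\sigma u$ and $s=\tau\,\delta^\vee(-1)$. Then $s$
inverts $U_\theta$, and $\langle h,s\rangle\cong S_3$.

Let $N=X_\alpha X_\beta X_\gamma$ and $H=N\langle h,s\rangle$, so that $H\cap X=N$.
The group $N$ is normal in a Levi subgroup of $X$, so it is $G$-cr. The only roots
orthogonal to $\alpha$, $\beta$ and $\gamma$ are $\pm\theta$, and hence
$C_X(N)^0=X_\theta$. It follows that $C_X(N\langle h\rangle)^0=U_\theta$. By
Theorem~\ref{thm:normalizer} the normal subgroup $N\langle h\rangle$ of $H$ is not
$G$-cr, so neither is $H$. Yet $C_X(H)$ is finite, because $s$ inverts $U_\theta$.
So the proviso in Theorem~\ref{thm:simple} cannot be omitted.
\end{exmp}

\begin{exmp}
Let $k=k_s$ and $p=2$, and suppose that $a_1,\dots,a_4\in k$ are linearly
independent over $k^2$. Let $G=\Aut(\PGL_4)$, and let $H$ be generated by the outer
involution defined by the bilinear form $\sum a_ix_iy_i$. A proper $H$-stable
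parabolic subgroup corresponds to a non-trivial flag which is preserved by taking
orthogonal complements. The smallest member of such a flag is totally isotropic.
The form has no non-zero isotropic vector over $k$, so $H$ is $G$-cr over $k$.

Over $\kb$ the isotropic vectors form a hyperplane $W$, and $W^\perp\subset W$ is an
$H$-stable flag. An $H$-stable opposite flag would contain an isotropic line outside
$W$. So $H$ is not $G$-cr over $\kb$, and $C_{G^0}(H)$ is not reductive by
Theorem~\ref{thm:simple} applied over $\kb$. Thus the statement of
\cite[Cor.~4.5]{BHMR} does not carry over unchanged to imperfect fields.
\end{exmp}

\begin{exmp}
In general, no homomorphism $f$ from $G$ to a connected reductive group $G'$ can
take the place of the construction in Theorem~\ref{thm:reduction}. Let $k=\kb$ and
$p=2$, and let $G=\Aut(\PGL_4)$. The involution $\tau$ defined by a symplectic form
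has reductive centralizer, so $\langle\tau\rangle$ is $G$-cr. If
$f(\langle\tau\rangle)$ is $G'$-cr, then $f(\tau)=1$, since $f(\tau)$ is unipotent
and lies in a Borel subgroup of $G'$. The conjugates of $\tau$ generate $G$, so $f$
is trivial. It then sends every subgroup of $G$ to a $G'$-cr subgroup.
\end{exmp}

\end{document}
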